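# Geometrically formal manifolds of nonnegative curvature: splitting in all dimensions and a sharp theorem in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bär classified geometrically formal 4-manifolds with sectional curvature $K\ge0$. We extend his splitting result to every dimension. A simply connected geometrically formal manifold $M$ with $K\geq 0$ is the Riemannian product of $b_2(M)$ irreducible almost Kähler manifolds, each with $b_2=1$, and a factor with $b_2=0$. We deduce classifications in dimension 5 and, when $b_2>0$, in dimensions 6 and 7. In dimension 4 we replace formality by a pointwise inequality for a single harmonic form, and show that its constant is optimal for biorthogonal curvature.

## 1. Introduction

Manifolds are closed, connected and oriented, except for universal covers. A Riemannian manifold is *(geometrically) formal* if wedge products of harmonic forms are harmonic. Harmonic forms then have constant pointwise inner products [Ko1]. A closed 2-form is *almost Kähler* for $g$ if it equals $g(J\cdot,\cdot)$ for an orthogonal almost complex structure $J$.

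### Previous results

Bär [Bä] proved that a formal 4-manifold with $K\ge0$ is one of the following:

- a rational homology sphere with finite fundamental group;
- diffeomorphic to $\mathbb{CP}^2$;
- one of an explicit list of local Riemannian products, of which only $S^2\times S^2$ is simply connected.

He also proved that if $K\ge\kappa_0>0$ and all harmonic 2-forms satisfy $|d|\omega||^2\le8\kappa_0|\omega|^2$, then $M^4$ is homeomorphic to $S^4$ or diffeomorphic to $\mathbb{CP}^2$.

Kotschick [Ko2] studied formal manifolds of dimension at most 4 that admit nonnegative scalar curvature. Costa and Ribeiro [CR] considered the biorthogonal curvature $K^\perp(\sigma)=\frac12(K(\sigma)+K(\sigma^\perp))$. Kim [Ki] showed that a 4-manifold with $K^\perp\ge0$ and a nonzero self-dual harmonic form of constant length is $\mathbb{CP}^2$ or locally a product of surfaces. Liu and Wan [LW] gave other criteria for the intersection form to be definite.

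In higher dimensions, Amann and Ziller [AZ] proved that a *homogeneous* formal metric with $K>0$ is symmetric or lives on a rational homology sphere. I know of no earlier extension of Bär's theorem to higher dimensions without a symmetry assumption.

Some hypothesis such as formality is needed. Metrics with $K>0$ have been constructed on $S^2\times S^2$ by Brendle and Hung [BH] and on $S^2\times S^3$ by Guo, Fang and Lu [GFL].

### New results in all dimensions

If $K\ge0$, the theorems of Cheeger–Gromoll and de Rham give an isometric splitting
$$\widetilde M=\mathbb R^k\times N_1\times\dots\times N_r,$$
where the $N_i$ are compact, simply connected and irreducible.

**Theorem A.** *Let $M^n$, $n\ge2$, be formal with $K\ge0$. After renumbering, there are almost Kähler forms $\omega_1,\dots,\omega_\ell$ on $N_1,\dots,N_\ell$, for some $0\le\ell\le r$, such that every harmonic 2-form on $M$ lifts to*
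$$\omega_0+t_1\omega_1+\dots+t_\ell\omega_\ell,$$
*with $\omega_0$ a constant form on $\mathbb R^k$ and $t_i\in\mathbb R$. In particular:*

1. *If $M$ is simply connected, it is isometric to $M_0\times N_1\times\dots\times N_{b_2(M)}$. All factors are formal, $b_2(M_0)=0$, and each $N_i$ is irreducible and almost Kähler with $b_2(N_i)=1$. The factor $M_0$ may be a point.*
2. *If $\pi_1(M)$ is finite, then $b_2(M)\le n/2$. Equality holds exactly for Riemannian products of 2-spheres.*
3. *If $\widetilde M$ is irreducible, for instance if $K>0$ at one point, then $b_2(M)\le1$. If $b_2(M)=1$, then $n$ is even and $M$ is almost Kähler.*

**Theorem B.** *In Theorem A(1), a factor $N_i$ of dimension 4 is diffeomorphic to $\mathbb{CP}^2$, and one of dimension 6 has the real cohomology ring of $\mathbb{CP}^3$. Hence a simply connected formal $M^n$ with $K\ge0$, $b_2>0$ and $5\le n\le7$ is one of the following, with a product metric:*

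| $n$ | $M$ |
|---|---|
| 5 | $S^2\times S^3$ |
| 6 | $S^2\times S^2\times S^2$, $\ S^2\times\mathbb{CP}^2$, $\ S^2\times\Sigma^4$, $\ P^6$ |
| 7 | $S^2\times S^2\times S^3$, $\ \mathbb{CP}^2\times S^3$, $\ S^2\times\Sigma^5$ |

*Here $\Sigma^4$ is homeomorphic to $S^4$, $\Sigma^5$ is a rational homology sphere, and $P^6$ is almost Kähler with the real cohomology ring of $\mathbb{CP}^3$.*

For $n=5$ the remaining case $b_2=0$ consists of rational homology spheres, on which every metric is formal. Both $\mathbb{CP}^3$ and the complex quadric $Q^3$ occur as $P^6$.

**Corollary C.**

1. *Every formal metric with $K\ge0$ on $S^2\times S^q$, $q\ge2$, is isometric to the product of a 2-sphere and a homotopy $q$-sphere.*
2. *No manifold $S^2\times N$ with $\dim N\geq1$ has a formal metric with $K>0$. Neither does any Aloff–Wallach, Eschenburg or Bazaikin space.*
3. *A simply connected 7-manifold with $b_2>0$ and nonzero torsion in $H^4(M;\mathbb Z)$ has no formal metric with $K\geq0$. This includes the positively curved Aloff–Wallach spaces.*

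For the Aloff–Wallach spaces and the Berger space $B^{13}$, this removes the homogeneity assumption from [AZ].

### New results in dimension four

For a subspace $E\subset T_xM$, put
$$\operatorname{Mix}(E)=\sum_{i,j}K(e_i,e_j'),$$
where $(e_i)$ and $(e'_j)$ are orthonormal bases of $E$ and $E^\perp$. In dimension 4, let $\kappa(x)$, $\kappa^\perp(x)$ and $\mu(x)$ be the minima of $K$, $K^\perp$ and $\frac14\operatorname{Mix}$ over the 2-planes at $x$. Then $\kappa\le\kappa^\perp\le\mu$.

**Theorem D.** *Suppose $(M^4,g)$ carries one self-dual harmonic 2-form $\omega\not\equiv0$ such that*
$$|d|\omega||^2\le8\,\mu\,|\omega|^2\quad\text{wherever }\omega\neq0.\tag{$*$}$$
*Then one of the following holds.*

- **(a)** *$M$ is diffeomorphic to $\mathbb{CP}^2$.*
- **(b)** *$\omega$ is parallel and $g$ is locally a product of surfaces.*
- **(c)** *$M$ is an $S^2$-bundle over a surface, $|\omega|$ is nonconstant, and $|\omega|g$ and $|\omega|^{-1}g$ are Kähler metrics for opposite orientations.*

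*In cases (b) and (c), equality holds in $(*)$ everywhere. If $(*)$ holds with $\kappa$ in place of $\mu$, then (c) does not occur and $M$ is on Bär's list.*

Kim's theorem is the case of constant $|\omega|$. Compared with Bär's gradient theorem, Theorem D needs only one form, uses a pointwise curvature bound that may vanish, and uses a weaker curvature.

**Theorem E.** *Let $M$ be any oriented $S^2$-bundle over a closed oriented surface.*

1. *Case (c) occurs on $M$, with $\mu=\kappa^\perp$. On $S^2\times S^2$ and $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ it occurs with $K\ge0$.*
2. *For each $\varepsilon>0$ there are a metric on $M$ and a constant $\kappa_0>0$ such that $K^\perp\ge\kappa_0$ and every harmonic 2-form satisfies $|d|\omega||^2\le(8+\varepsilon)\kappa_0|\omega|^2$.*

So the constant 8 in $(*)$ is optimal. We do not determine the optimal constant for sectional curvature, and we do not refine Bär's rational homology sphere case.

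## 2. Conventions and quoted results

We identify vectors with covectors. We write $\mathcal R$ for the curvature operator, $s$ for the scalar curvature, and $\Delta=\operatorname{div}\nabla$ on functions. The Hodge Laplacian is $\nabla^*\nabla+\mathcal K$, where
$$\mathcal K(v_1\wedge\dots\wedge v_p)=\sum_a v_1\wedge\dots\wedge\operatorname{Ric}v_a\wedge\dots\wedge v_p-2\sum_{a<b}(-1)^{a+b-1}\mathcal R(v_a\wedge v_b)\wedge v_1\cdots\widehat{v_a}\cdots\widehat{v_b}\cdots v_p.\tag{1}$$
The operator $\mathcal K$ is symmetric and commutes with $*$. If $\eta$ is the unit volume form of a subspace $E$, then
$$\langle\mathcal K\eta,\eta\rangle=\operatorname{Mix}(E).\tag{2}$$
In dimension 4, let $A^\pm=W^\pm+\frac s{12}$ be the diagonal blocks of $\mathcal R$ on $\Lambda^\pm$. Then
$$\operatorname{tr}A^\pm=s/4,\qquad\mathcal K|_{\Lambda^\pm}=2(\operatorname{tr}A^\pm-A^\pm).\tag{3}$$

Besides textbook results, we use the following three theorems.

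**Blair's formula** [Bl, AD]. On a closed almost Kähler manifold of dimension $2m$, the number $c_1\cdot[\omega]^{m-1}$ is a positive multiple of $\int(s+s^*)$. The star scalar curvature satisfies $s^*\ge s$.

**Thorpe's trick** [Th]. An algebraic curvature operator on $\mathbb R^4$ has $K\ge0$ if and only if $\mathcal R+f*$ is positive semidefinite for some $f\in\mathbb R$.

**Liu, Ohta–Ono** [Li, OO]. A closed symplectic 4-manifold that admits positive scalar curvature is a blow-up of $\mathbb{CP}^2$ or of an $S^2$-bundle over a surface. In particular $b_2^+=1$. By a conformal change, a metric with $s\ge0$ and $s\not\equiv0$ suffices.

## 3. Proof of Theorem A

The first half of the following proof, the spectral decomposition, is due to Grosjean and Nagy [GN]. The second half is the Bochner argument used in [Bä]; compare also Walczak's integral formula [Wa].

**Lemma 1.** *Let $M$ be formal with $K\ge0$, and let $\omega=g(F\cdot,\cdot)$ be a harmonic 2-form. Then $F^2$ is parallel.*

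*Proof.* At a point, write $\omega=\sum\lambda_ah_a$ with $\lambda_a\ge0$ and $h_a=e_{2a-1}\wedge e_{2a}$ in an orthonormal basis. The form $\omega_{(j)}=\sum\lambda_a^{2j+1}h_a$ is globally defined, since it corresponds to $(-1)^jF^{2j+1}$.

Let $L$ be the wedge product with $\omega$. By formality, $L$ and its adjoint $L^*=\pm*L*$ preserve harmonic forms. We have
$$L^*L\,\omega_{(j)}=\sum_{a\ne b}\lambda_a\lambda_b^{2j+1}(\lambda_ah_b+\lambda_bh_a)=|\omega|^2\omega_{(j)}+\langle\omega,\omega_{(j)}\rangle\,\omega-2\omega_{(j+1)}.$$
Inner products of harmonic forms are constant, so by induction all $\omega_{(j)}$ are harmonic. The power sums $\sum\lambda_a^{2j+2}=\langle\omega,\omega_{(j)}\rangle$ are therefore constant, and hence so are the $\lambda_a$.

Fix a positive value $\lambda$ that occurs $m$ times among the $\lambda_a$. By polynomial interpolation, $\omega^\lambda=\sum_{\lambda_a=\lambda}h_a$ is a constant linear combination of the $\omega_{(j)}$, so it is harmonic. Thus $\eta=(\omega^\lambda)^m/m!$ is harmonic. It is the unit volume form of $E_\lambda=\ker(F^2+\lambda^2)$, so (2) gives
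$$0=\int_M\big(|\nabla\eta|^2+\operatorname{Mix}(E_\lambda)\big).$$
As $K\ge0$, the form $\eta$ is parallel. So $F^2$ has constant eigenvalues and parallel eigenbundles. ∎

*Proof of Theorem A.* Put $N=N_1\times\dots\times N_r$, and let $\tilde\omega$ be the lift of a harmonic 2-form. Write $\tilde\omega=\sum_Idx^I\wedge\beta_I(x)$, where $x\in\mathbb R^k$ and the $\beta_I(x)$ are forms on $N$.

Let $\xi$ be an eigenform of the Hodge Laplacian of $N$ with eigenvalue $\nu\ge0$. The function $u(x)=(\beta_I(x),\xi)_{L^2(N)}$ is bounded and satisfies $\Delta u=\nu u$ on $\mathbb R^k$. So it is constant if $\nu=0$ and zero if $\nu>0$. Hence each $\beta_I$ is harmonic on $N$ and independent of $x$. Since $b_1(N_i)=0$, the Künneth formula gives
$$\tilde\omega=\omega_0+\gamma_1+\dots+\gamma_r,$$
with $\omega_0$ constant on $\mathbb R^k$ and $\gamma_i=g(F_i\cdot,\cdot)$ harmonic on $N_i$.

By Lemma 1, $F_i^2$ is a parallel symmetric endomorphism of $TN_i$. Since $N_i$ is irreducible, $F_i^2$ is a constant multiple of the identity. Let $V_i$ be the vector space of all components $\gamma_i$ that arise in this way. We have shown that every nonzero element of $V_i$ is a positive multiple of an almost Kähler form on $N_i$.

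Suppose $\dim V_i\ge2$. A path from $\gamma$ to $-\gamma$ in $V_i\setminus\{0\}$ gives a path of almost complex structures from $J$ to $-J$. Then $c_1(J)=c_1(-J)=-c_1(J)$, so $c_1$ vanishes in real cohomology. But $N_i$ is not flat and has $K\ge0$, so $\int_{N_i}s>0$. This contradicts Blair's formula. Thus $\dim V_i\le1$, which proves the main assertion.

(1) Here $k=0$ and $V_i\cong H^2(N_i;\mathbb R)$. Let $M_0$ be the product of the factors with $V_i=0$. A form on a factor is harmonic if and only if its pullback to $M$ is harmonic, so all factors are formal.

(2) Here $k=0$, so $b_2(M)\le\ell\le n/2$. If equality holds, all $N_i$ are 2-spheres and all their area forms descend to $M$. A deck transformation then preserves each factor and its orientation, so it has a fixed point. Hence $M=\widetilde M$. The converse is clear.

(3) Here $k=0$ and $r=1$, so the claim follows from the main assertion. A nontrivial product has a flat plane at every point, so $K>0$ at one point implies irreducibility. ∎

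## 4. Three-forms on almost Kähler 6-manifolds

Theorem B rests on the following result, which does not assume formality.

**Proposition 2.** *On an almost Kähler 6-manifold with $K\ge0$, every 3-form $\alpha$ with $\alpha\wedge\omega=0$ satisfies $\langle\mathcal K\alpha,\alpha\rangle\ge0$ pointwise.*

The almost Kähler condition enters through a case of an identity of Gray [Gr], which we prove to fix the sign. All tensors are extended complex multilinearly.

**Lemma 3.** *On an almost Kähler manifold, $\langle\mathcal R(\bar Z\wedge\bar W),Z\wedge W\rangle\le0$ for all $Z,W\in T^{1,0}$.*

*Proof.* Put $T(X,Y,Z)=(\nabla_X\omega)(Y,Z)$. Since $\nabla_XJ$ anticommutes with $J$, the tensor $T$ vanishes when its last two arguments have different types. Its cyclic sum vanishes because $d\omega=0$. So $T$ vanishes unless all three arguments have the same type.

Extend $Z,W$ to local $(1,0)$-fields and put $U=[\bar Z,\bar W]^{1,0}$. The Ricci identity gives
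$$-2i\,\langle\mathcal R(\bar Z\wedge\bar W),Z\wedge W\rangle=(\nabla_{\bar Z}T)(\bar W,Z,W)-(\nabla_{\bar W}T)(\bar Z,Z,W)=-T(U,Z,W).$$
Also $T(Z,W,U)=2i\langle\nabla_ZW,U\rangle$. The cyclic identity therefore yields
$$-T(U,Z,W)=T(Z,W,U)-T(W,Z,U)=2i\langle[Z,W],U\rangle=2i|U|^2.$$
So the curvature in question equals $-|U|^2$. ∎

*Proof of Proposition 2.* Work at a point, assume $|\alpha|=1$, and omit wedge signs. The triple $(i,j,k)$ always denotes a cyclic permutation of $(1,2,3)$.

**Step 1: normal form.** Take an orthonormal basis $e_i,\ e_i'=Je_i$. Put $z_i=e_i+\sqrt{-1}\,e_i'$ and $\zeta_i=z_jz_k$.

A $(2,1)$-form $\sum S_{ab}\bar z_a\zeta_b$ has zero product with $\omega$ exactly when $S$ is symmetric. A unitary change of basis acts on $S$ by unitary congruence, up to a scalar. By Takagi's factorization we may thus assume
$$\alpha=\tfrac12\operatorname{Re}\big(\lambda_0z_1z_2z_3+\lambda_1\bar z_1z_2z_3+\lambda_2z_1\bar z_2z_3+\lambda_3z_1z_2\bar z_3\big).$$

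On 3-forms, $*$ is skew and commutes with $\mathcal K$. So replacing $\alpha$ by $\cos\tau\,\alpha+\sin\tau\,{*\alpha}$ does not change $\langle\mathcal K\alpha,\alpha\rangle$. This rotates the phase of $\lambda_0$ and the phases of $\lambda_1,\lambda_2,\lambda_3$ in opposite directions. Together with rotations of the three $z_i$, it adjusts the four phases independently.

We may therefore take all $\lambda_a$ real, with $\sum_{a=0}^3\lambda_a^2=1$. Then $\alpha$ is a combination of
$$e_1e_2e_3,\qquad e_1e_2'e_3',\qquad e_1'e_2e_3',\qquad e_1'e_2'e_3.$$

**Step 2: reduction to 4-planes.** Put $H_i=K(e_i,e_i')$. Let $\mathcal K_i$ be the operator (1) of the curvature tensor restricted to $\Pi_i=\operatorname{span}(e_j,e_j',e_k,e_k')$. Write $\alpha=e_i\beta_i+e_i'\beta_i'$ with $\beta_i,\beta_i'\in\Lambda^2\Pi_i$, and put
$$T_i=\langle\mathcal K_i\beta_i,\beta_i\rangle+\langle\mathcal K_i\beta_i',\beta_i'\rangle.$$
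We claim that
$$\langle\mathcal K\alpha,\alpha\rangle=T_1+T_2+T_3-(H_1+H_2+H_3).\tag{4}$$

Consider one of the four monomials $v_1v_2v_3$, and let $\{v_a,w_a\}=\{e_a,e_a'\}$. By (2), its diagonal coefficient on the left is $\sum H_a+\sum_{a\ne b}K(v_a,w_b)$. In $T_1+T_2+T_3$ it is $2\sum H_a+\sum_{a\ne b}K(v_a,w_b)$.

Two distinct monomials share exactly one factor. Up to sign they are $vu_1u_2$ and $vu_3u_4$, where $u_1,\dots,u_4$ span one $\Pi_i$. By (1), their off-diagonal coefficient is $-2\langle\mathcal R(u_1u_2),u_3u_4\rangle$ on both sides. Since $|\alpha|=1$, this proves (4).

**Step 3: estimate in one 4-plane.** Fix $i$. Define orthonormal bases $\phi_l$ of $\Lambda^+\Pi_i$ and $\psi_l$ of $\Lambda^-\Pi_i$ by
$$\phi_1,\psi_1=\tfrac1{\sqrt2}(e_je_j'\pm e_ke_k'),\qquad z_jz_k=\sqrt2(\phi_2+\sqrt{-1}\,\phi_3),\qquad\bar z_jz_k=\sqrt2(\psi_2+\sqrt{-1}\,\psi_3).$$
Then $\beta_i=x\phi_2+y\psi_2$ and $\beta_i'=-x'\phi_3-y'\psi_3$, where
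$$x,x'=\frac{\lambda_0\pm\lambda_i}{\sqrt2},\qquad y,y'=\frac{\lambda_j\pm\lambda_k}{\sqrt2}.$$
Put $X_i=x^2+x'^2=\lambda_0^2+\lambda_i^2$ and $Y_i=y^2+y'^2=\lambda_j^2+\lambda_k^2$, so that $X_i+Y_i=1$. Define
$$n_i=\max\Big\{0,\ \tfrac13(Y_i-X_i),\ 2|\lambda_j\lambda_k|-X_i\Big\}.$$
We show that
$$T_i\ge H_j+H_k-2n_i\sqrt{H_jH_k}.\tag{5}$$

Let $a_l=\langle\mathcal R\phi_l,\phi_l\rangle$ and $c_l=\langle\mathcal R\psi_l,\psi_l\rangle$. Then $\sum a_l=\sum c_l$ and $a_1+c_1=H_j+H_k$. By Lemma 3,
$$w:=-(a_2+a_3)\ge0.$$
Choose $f$ on $\Pi_i$ by Thorpe's trick. Then $a_l\ge-f$, so $2f\ge w$. Also $q_l:=c_l-f\ge0$. Equality of the traces gives
$$a_1-c_1-2f=q_2+q_3+w.$$
On the span of $e_je_j'$ and $e_ke_k'$, the semidefinite form $\mathcal R+f*$ has diagonal entries $H_j,H_k$ and off-diagonal entry $\frac12(a_1-c_1)+f$. Hence
$$q_2+q_3+3w\le a_1-c_1+2f\le2\sqrt{H_jH_k}.\tag{6}$$
By (3),
$$\begin{aligned}
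T_i&=2x^2(a_1+a_3)+2x'^2(a_1+a_2)+2y^2(c_1+c_3)+2y'^2(c_1+c_2)\\
&\ge(a_1+c_1)+(X_i-Y_i)(a_1-c_1-2f)+2y^2q_3+2y'^2q_2\\
&=H_j+H_k+(X_i-Y_i)w+(X_i+2\lambda_j\lambda_k)q_3+(X_i-2\lambda_j\lambda_k)q_2\\
&\ge H_j+H_k-n_i(3w+q_2+q_3).
\end{aligned}$$
Together with (6), this proves (5).

**Step 4: conclusion.** Put $r_i=\sqrt{H_i}$. By (4) and (5), it remains to show that
$$2(n_1r_2r_3+n_2r_3r_1+n_3r_1r_2)\le r_1^2+r_2^2+r_3^2.\tag{7}$$
Note that $n_i\le\max\{0,Y_i-X_i\}$. If $Y_i\ge X_i$ for all $i$, then $\sum n_i\le\sum(Y_i-X_i)=1-4\lambda_0^2\le1$, and (7) follows.

Otherwise we may assume $n_3=0$. By the Cauchy–Schwarz inequality it then suffices to prove $n_1^2+n_2^2\le1$. With $p_a=\lambda_a^2$ we have
$$n_1^2\le\max\{4p_2p_3,\ \tfrac19(1-2p_1)^2\},\qquad n_2^2\le\max\{4p_1p_3,\ \tfrac19(1-2p_2)^2\}.$$
Each of the four possible sums is at most 1:

- $4p_3(p_1+p_2)\le4p_3(1-p_3)\le1$;
- $4p_2p_3+\frac19(1-2p_2)^2\le4p_2(1-p_2)+(1-2p_2)^2=1$;
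- the same estimate holds with $p_1$ in place of $p_2$;
- $\frac19(1-2p_1)^2+\frac19(1-2p_2)^2\le\frac29$.

This proves (7). ∎

## 5. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* A 4-dimensional factor $N_i$ is symplectic, with $b_2=1$, $s\ge0$ and $s\not\equiv0$. By Liu and Ohta–Ono it is diffeomorphic to $\mathbb{CP}^2$.

Let $N_i$ have dimension 6, and let $\alpha$ be a harmonic 3-form on it. By formality $\alpha\wedge\omega_i$ is harmonic. It vanishes because $b_5=b_1=0$. Proposition 2 and Bochner's formula show that $\alpha$ is parallel.

The manifold $N_i$ is irreducible. It is not Ricci-flat, since it is not flat and $K\ge0$. By the Berger–Simons theorem, either its holonomy group is $SO(6)$ or $U(3)$, or it is symmetric. The compact simply connected irreducible symmetric spaces of dimension 6 are $S^6$, $\mathbb{CP}^3$ and $Q^3$. They add only the group $SO(2)\times SO(3)$, acting on $\mathbb R^2\otimes\mathbb R^3$.

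All three groups contain $-\mathrm{id}$, so $\alpha=0$. Thus $b_3=0$. Since $b_2=b_4=1$ and $[\omega_i]^3\ne0$, the real cohomology ring is that of $\mathbb{CP}^3$.

Finally, $M_0$ is simply connected with $b_2=0$, so its dimension is not 1 or 2. In dimension 3 it is $S^3$. In dimension 4 it is homeomorphic to $S^4$ by Freedman's theorem. In dimension 5 it is a rational homology sphere. This gives the table. ∎

*Proof of Corollary C.* (1) For $q=2$, use Theorem A(2). For $q\ge3$ we have $M=M_0\times N_1$. The generator of $H^2$ has square zero, so $\dim N_1=2$. By the Künneth formula, $M_0$ is a simply connected integral homology sphere.

(2) By Theorem A(3), a formal manifold with $K>0$ and $b_2>0$ has even dimension $2m$, has $b_2=1$, and satisfies $x^m\ne0$ for all nonzero $x\in H^2(M;\mathbb R)$. This fails for $S^2\times N$. The other spaces listed have odd dimension and $b_2=1$, or dimension 6 and $b_2=2$.

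(3) For all three 7-manifolds in the table, $H^4(M;\mathbb Z)$ is torsion-free. For the last one, use $H^2(\Sigma^5;\mathbb Z)=H^4(\Sigma^5;\mathbb Z)=0$. A positively curved Aloff–Wallach space $W_{p,q}$ has $H^4$ cyclic of order $p^2+pq+q^2\ge3$. ∎

## 6. Proof of Theorem D

We need Seaman's refined Kato inequality [Se], together with its equality case.

**Lemma 4.** *Let $e^u\phi$ be a self-dual or anti-self-dual harmonic form on an open set, with $|\phi|=1$. Then*
$$\Delta u+\tfrac12|du|^2=\langle\mathcal K\phi,\phi\rangle+D,\qquad D\ge0.$$
*Moreover $D\equiv0$ if and only if the almost complex structure defined by $\phi$ is integrable. In that case $e^ug$ is Kähler.*

*Proof.* Bochner's formula reads $\Delta u+|du|^2=|\nabla\phi|^2+\langle\mathcal K\phi,\phi\rangle$. So $D=|\nabla\phi|^2-\frac12|du|^2$.

Complete $\phi=\phi_1$ to a local orthonormal frame $\phi_l=g(J_l\cdot,\cdot)/\sqrt2$ of $\Lambda^\pm$ with $J_1J_2=J_3$. Write $\nabla\phi=\theta_2\otimes\phi_2+\theta_3\otimes\phi_3$. Since $e^u\phi$ is coclosed,
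$$J_1du+J_2\theta_2+J_3\theta_3=0.$$
The parallelogram law gives $D=\frac12|J_2\theta_2-J_3\theta_3|^2$.

This vanishes exactly when $\theta_3=J_1\theta_2$. That is equivalent to the integrability condition $\nabla_{J_1X}J_1=J_1\nabla_XJ_1$. Finally, the fundamental form of $e^ug$ is the closed form $\sqrt2\,e^u\phi$. ∎

*Proof of Theorem D.* By $(*)$, $d\log|\omega|$ is bounded where $\omega\neq0$. Integrating along paths shows, as in [Bä], that $\omega$ has no zeros. So $\omega$ is symplectic and $\mu\ge0$ everywhere. For an orthonormal basis, with $e_{ab}$ the plane spanned by $e_a,e_b$,
$$s=\operatorname{Mix}(e_{12})+\operatorname{Mix}(e_{13})+\operatorname{Mix}(e_{14})\ge12\mu\ge0.\tag{8}$$
For unit forms $\phi_\pm\in\Lambda^\pm$, the form $(\phi_++\phi_-)/\sqrt2$ is the volume form of a plane $\sigma$. By (2),
$$\langle\mathcal K\phi_+,\phi_+\rangle+\langle\mathcal K\phi_-,\phi_-\rangle=2\operatorname{Mix}(\sigma)\ge8\mu.\tag{9}$$

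**The case $b_2^-=0$.** If $s\equiv0$, then (8) gives $\operatorname{Mix}=0$ on all planes. By (9) and (3), $W=0$. The signature then vanishes, contradicting $b_2^+>0=b_2^-$. So $s\not\equiv0$, and Liu and Ohta–Ono give (a).

**The case $b_2^->0$.** Put $\omega_+=\omega$, and let $\omega_-\not\equiv0$ be any anti-self-dual harmonic form. The product $|\omega_+||\omega_-|$ also appears in [Bä, LW]; here we apply the maximum principle to it.

Where $\omega_-\neq0$, write $\omega_\pm=e^{u_\pm}\phi_\pm$ with $|\phi_\pm|=1$, and put $h=u_++u_-$. Adding the two identities of Lemma 4, and using (9) and $(*)$, we get
$$\Delta h+\tfrac12\langle du_--du_+,dh\rangle=D_++D_-+2\operatorname{Mix}(\sigma)-|du_+|^2\ge0.\tag{10}$$
The set where $|\omega_+||\omega_-|$ attains its positive maximum is closed. By the strong maximum principle it is also open. Thus $\omega_-$ has no zeros and $h$ is constant. Now (10) forces
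$$D_+=D_-=0,\qquad|du_+|^2=8\mu.$$
By Lemma 4, $e^{u_+}g$ and $e^{-u_+}g$ are Kähler, with complex structures $J_+$ and $J_-$ of opposite orientations.

If $u_+$ is constant, then $J_\pm$ are parallel. So are the orthogonal plane fields
$$E_1=\ker(J_+-J_-),\qquad E_2=\ker(J_++J_-).$$
This is case (b).

Otherwise $s\not\equiv0$ by (8). Applying Liu and Ohta–Ono in both orientations gives $b_2^+=b_2^-=1$, and shows that $M$ is an $S^2$-bundle over a surface. This is case (c).

**Sectional curvature.** We show that in case (c) there is a plane of zero curvature at every point. Put $v=u_+/2$. The formula for a conformal change of connection gives
$$(\nabla_XJ_\pm)X=\pm\big(dv(X)J_\pm X-dv(J_\pm X)X-|X|^2J_\pm\nabla v\big).$$
Since $J_+$ and $J_-$ commute, it follows that $\langle J_+\dot\gamma,J_-\dot\gamma\rangle$ is constant along every geodesic $\gamma$. This Killing tensor property is known; see [ACG]. Hence a geodesic tangent to $E_1$ or $E_2$ at one point stays tangent to it.

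Write $\nabla=\bar\nabla+S$, where $\bar\nabla$ preserves $E_1$ and $E_2$, and each $S_X$ is skew and interchanges them. We have just shown that $S_XX=0$ for $X\in E_1\cup E_2$. In general,
$$R(X,Y)=\bar R(X,Y)+[S_X,S_Y]+(\bar\nabla_XS)_Y-(\bar\nabla_YS)_X+S_{S_YX-S_XY}.$$
Take unit vectors $X\in E_1$ and $Y\in E_2$, and evaluate $\langle R(X,Y)Y,X\rangle$. The first two terms preserve the splitting and contribute zero. The next two contribute zero because $(\bar\nabla S)_XX=(\bar\nabla S)_YY=0$. Since $S$ is alternating on each $E_i$, the last term gives
$$K(X,Y)=|S_XY|^2+|S_YX|^2.$$
Let $e_1,e_2$ be a basis of $E_1$ and $e_3,e_4$ a basis of $E_2$. Choose $Y\perp S_{e_1}e_2$ and $X\perp S_{e_3}e_4$. Then $S_XY=S_YX=0$, so $K(X,Y)=0$.

Thus $\kappa\le0$ everywhere in case (c). If $|du_+|^2\le8\kappa$, then $u_+$ would be constant, so (c) cannot occur. Under this hypothesis $K\geq0$, and in case (b) the curvature operator is nonnegative. All harmonic forms are then parallel. So $M$ is formal and lies on Bär's list. ∎

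## 7. Proof of Theorem E

We use connection metrics followed by a conformal change. Chen and Zhang [CZ] used this construction with round fibres to obtain $K^\perp>0$, and the conformal step goes back to Bettiol [Be]. We compute the harmonic forms and let the shape of the fibre vary.

Let $(B,g_B)$ be the base surface, with area form $\nu$ of total area $2\pi$. Let $P\to B$ be a circle bundle with a connection $\theta$ satisfying $d\theta=k\nu$, where $k\in\{1,2\}$. Let $F$ be a 2-sphere with a metric $dt^2+\rho(t)^2d\vartheta^2$ of Gauss curvature $K_F>0$. The two values of $k$ give the two oriented $S^2$-bundles $M=P\times_{S^1}F$ over $B$. Put
$$g_\delta=\delta^2(dt^2+\rho^2\theta^2)+g_B.$$

**Proof of (1).** Define a smooth function $u=u(t)$ by $u'=k\delta^2\rho$, and put
$$\omega_\pm=e^{\pm u}(\delta^2\rho\,dt\wedge\theta\pm\nu).$$
These forms are smooth and closed, and $*\omega_\pm=\pm\omega_\pm$. Since $b_2(M)=2$, they span the harmonic 2-forms. We have
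$$|\omega_\pm|=\sqrt2\,e^{\pm u},\qquad|du|=k\delta\rho,\qquad\Delta u=2k\rho'.$$

The associated almost complex structures are integrable. Indeed, away from the poles their $(1,0)$-forms are spanned by $dt/\rho+\sqrt{-1}\,\theta$ and a holomorphic or antiholomorphic coordinate differential on $B$. Moreover $d\theta$ has type $(1,1)$.

So $g_\delta$ is conformally Kähler in both orientations. By the standard form of the self-dual Weyl tensor of a Kähler surface [De], $A^\pm$ has $\omega_\pm$ as an eigenvector and is a scalar $c_\pm$ on its orthogonal complement. Lemma 4 and (3) give
$$4c_\pm=\pm\Delta u+\tfrac12|du|^2.$$
Thus $c_\pm$ stay bounded as $\delta\to0$. On the other hand, O'Neill's formulas give $\operatorname{tr}A^\pm=s/4=K_F/(2\delta^2)+O(1)$. For small $\delta$, therefore, $c_\pm$ is the least eigenvalue of $A^\pm$, and
$$\kappa^\perp=\tfrac12(c_++c_-)=\tfrac18|du|^2=\tfrac18k^2\delta^2\rho^2.\tag{11}$$
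By (9), $\mu\le\frac18|du|^2$, so $\mu=\kappa^\perp$. This is case (c).

Now let $B$ be a round sphere. For small $\delta$, the Berger metric $g_B+\delta^2\theta^2$ on $P$ has $K>0$. Take its product with a round 2-sphere of radius $\delta$ and divide by the diagonal circle action, as in Cheeger [Ch]. The quotient has $K\ge0$. It equals $g_\delta$ for $\rho=\sin t/\sqrt{1+\sin^2t}$, and this profile has $K_F>0$.

**Proof of (2).** Let $m$ be the mean value of $\rho^2$ on $F$. Choose $F$ so that
$$8\max\rho^2<(8+\varepsilon)\,m.$$
This is possible because $m/\max\rho^2\to1$ for positively curved surfaces of revolution that approximate longer and longer capped cylinders.

Let $v=v(t)$ solve $\Delta_Fv=\frac14k^2(\rho^2-m)$. Put $\chi=\delta^4v$ and $\tilde g=e^{2\chi}g_\delta$. The conformal transformation law for $K^\perp$ and (11) give
$$\tilde\kappa^\perp=e^{-2\chi}\Big(\kappa^\perp-\tfrac12\Delta\chi-\tfrac12|d\chi|^2\Big)=\tfrac18k^2\delta^2m+O(\delta^6).$$
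The forms $\omega_\pm$ remain harmonic, and
$$\big|d\log|\omega_\pm|_{\tilde g}\big|_{\tilde g}^2=e^{-2\chi}\,|{\pm du}-2d\chi|^2\le k^2\delta^2\max\rho^2+O(\delta^4).$$
For any nonzero harmonic 2-form $\omega=x\omega_++y\omega_-$, the differential $d\log|\omega|_{\tilde g}$ is pointwise a convex combination of the two differentials $d\log|\omega_\pm|_{\tilde g}$. So it obeys the same bound. Taking $\delta$ small and $\kappa_0=\min\tilde\kappa^\perp$ completes the proof. ∎

## References

- [ACG] V. Apostolov, D. Calderbank, P. Gauduchon, *Ambitoric geometry I*, J. Reine Angew. Math. 721 (2016).
- [AD] V. Apostolov, T. Drăghici, *The curvature and the integrability of almost-Kähler manifolds: a survey*, Fields Inst. Commun. 35 (2003).
- [AZ] M. Amann, W. Ziller, *Geometrically formal homogeneous metrics of positive curvature*, arXiv:1407.6201.
- [Bä] C. Bär, *Geometrically formal 4-manifolds with nonnegative sectional curvature*, arXiv:1212.1325.
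- [Be] R. Bettiol, *Positive biorthogonal curvature on $S^2\times S^2$*, arXiv:1210.0043.
- [BH] S. Brendle, P.-K. Hung, *A metric on $S^2\times S^2$ with positive sectional curvature*, arXiv:2608.19068.
- [Bl] D. Blair, *The "total scalar curvature" as a symplectic invariant and related results*, Proc. 3rd Congress of Geometry, Thessaloniki (1991).
- [Ch] J. Cheeger, *Some examples of manifolds of nonnegative curvature*, J. Differential Geom. 8 (1973).
- [CR] E. Costa, E. Ribeiro Jr., *Four-dimensional compact manifolds with nonnegative biorthogonal curvature*, Michigan Math. J. 63 (2014).
- [CZ] Z. Chen, H. Zhang, *Positive biorthogonal curvature on $S^2$-bundles over closed surfaces*, arXiv:2609.08119.
- [De] A. Derdziński, *Self-dual Kähler manifolds and Einstein manifolds of dimension four*, Compositio Math. 49 (1983).
- [GFL] S. Guo, E. X. Fang, J. Lu, *A metric with positive sectional curvature on $S^2\times S^3$*, arXiv:2608.22133.
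- [GN] J.-F. Grosjean, P.-A. Nagy, *On the cohomology algebra of some classes of geometrically formal manifolds*, arXiv:math/0606095.
- [Gr] A. Gray, *Curvature identities for Hermitian and almost Hermitian manifolds*, Tôhoku Math. J. 28 (1976).
- [Ki] I. Kim, *Almost-Kähler four manifolds with nonnegative biorthogonal curvature*, arXiv:2311.16749.
- [Ko1] D. Kotschick, *On products of harmonic forms*, Duke Math. J. 107 (2001).
- [Ko2] D. Kotschick, *Geometric formality and non-negative scalar curvature*, arXiv:1212.3317.
- [Li] A.-K. Liu, *Some new applications of general wall crossing formula, Gompf's conjecture and its applications*, Math. Res. Lett. 3 (1996).
- [LW] K. Liu, J. Wan, *Harmonic 2-forms and positively curved 4-manifolds*, arXiv:1909.00110.
- [OO] H. Ohta, K. Ono, *Notes on symplectic 4-manifolds with $b_2^+=1$, II*, Internat. J. Math. 7 (1996).
- [Se] W. Seaman, *Harmonic two-forms in four dimensions*, Proc. Amer. Math. Soc. 112 (1991).
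- [Th] J. Thorpe, *On the curvature tensor of a positively curved 4-manifold*, Proc. 13th Biennial Seminar of the Canadian Math. Congress, vol. 2 (1972).
- [Wa] P. Walczak, *An integral formula for a Riemannian manifold with two orthogonal complementary distributions*, Colloq. Math. 58 (1990).
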